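\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\past}{past}
\newcommand\cO{\mathcal O}
\newcommand\Gr{\mathcal{G}r}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\tW{\tilde W}
\newcommand\SW{{^S\tilde W}}
\newcommand\SAdm{{^S\mathrm{Adm}}}
\newcommand\ld{\lambda}
\newcommand\vp{\varpi}
\newcommand\pc{\preceq}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{Ekedahl-Oort Strata, Semi-Module Strata and Cyclic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
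\maketitle

\begin{abstract}
We give an elementary proof of Shimada's classification of the superbasic affine Deligne-Lusztig varieties for $\GL_n$ whose $\J$-stratification refines the Ekedahl-Oort stratification.
Both directions are reduced to the effect of a single reflection on an affine permutation.
The proof also shows that two cocharacters of $\GL_3$, namely $5\omega_1$ and $5\omega_2$, have to be added to the original list.
\end{abstract}

\section{Introduction}
Affine Deligne-Lusztig varieties \cite{Rapoport} are group-theoretic models for the reduced fibers of Rapoport-Zink spaces.
They carry the Ekedahl-Oort stratification and the $\J$-stratification of Chen and Viehmann \cite{CV}.
The second refines the first in the cases of Coxeter type, by work of G\"ortz and He \cite{GH} and of G\"ortz \cite{Gortz}, but not in general \cite[Example 4.1]{CV}.
Shimada \cite{Shimada} studied when it does so for superbasic elements of $\GL_n$.

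Let $F$ be a non-archimedean local field, of any characteristic, with uniformizer $\vp$ and residue field $\mathbb F_q$.
We write $L$ for its completed maximal unramified extension, $\cO\subset L$ for the valuation ring and $\sigma$ for the Frobenius.
Put $G=\GL_n$, $K=G(\cO)$ and $\Gr=G(L)/K$.
Let $\mu\in\Z^n$ be a dominant cocharacter whose entries have sum $m$, and let $b=\tau^m$ be the corresponding element of length $0$ in the Iwahori-Weyl group $\tW$.
Throughout, $b$ is superbasic, that is, $\gcd(m,n)=1$.
With $\pc$ the dominance order, the variety in question is
$$X_{\pc\mu}(b)=\{gK\in\Gr\mid g^{-1}b\sigma(g)\in K\vp^{\mu'}K\text{ for some dominant }\mu'\pc\mu\}.$$
Its Ekedahl-Oort strata $\pi(X_w(b))$ are indexed by a subset $\SAdm(\mu)$ of $\tW$.
We write $p(w)$ for the finite part of $w$ and $\LP(w)$ for its set of length positive elements (see \S\ref{preliminaries}), and we put $\omega_k=(1^k,0^{n-k})$.

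\begin{thm}[See Theorem \ref{main theo}]
\label{main thm}
The following conditions on $\mu$ are equivalent.
\begin{enumerate}[(i)]
\item Every $\J$-stratum of $X_{\pc\mu}(b)$ lies in a single Ekedahl-Oort stratum.
\item If $w\in\SAdm(\mu)$ and $X_w(b)\neq\emptyset$, then $v^{-1}p(w)v$ is a Coxeter element for some $v\in\LP(w)$.
\item Modulo $\Z\omega_n$, the cocharacter $\mu$ belongs to the list
\begin{align*}
&\omega_1,\quad \omega_{n-1} &&(n\geq 1),\\
&\omega_2,\quad 2\omega_1,\quad \omega_{n-2},\quad 2\omega_{n-1} &&(n\geq 3\text{ odd}),\\
&\omega_2+\omega_{n-1},\quad 2\omega_1+\omega_{n-1},\quad \omega_1+\omega_{n-2},\quad\omega_1+2\omega_{n-1} &&(n\geq 3),\\
&\omega_3,\quad\omega_{n-3} &&(n=7,8),\\
&3\omega_1,\quad 3\omega_{n-1} &&(n=4,5),\\
&\omega_1+\omega_2,\quad\omega_3+\omega_4 &&(n=5),\\
&4\omega_1,\quad 4\omega_2,\quad \omega_1+3\omega_2,\quad 3\omega_1+\omega_2,\quad 5\omega_1,\quad 5\omega_2 &&(n=3),\\
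&k\omega_1\text{ with $k$ odd} &&(n=2).
\end{align*}
\end{enumerate}
When they hold, every non-empty $\J$-stratum of $X_{\pc\mu}(b)$ is an affine space up to perfection.
\end{thm}

This is \cite[Theorem 7.2]{Shimada} with one correction.
The list given there omits $5\omega_1$ and $5\omega_2$ for $n=3$, and so does the list in \cite{Shimada2}.
These two cocharacters satisfy (i) and (ii), so the equivalence fails without them.
Remark \ref{correction} locates the omission and confirms it by a separate check.
All references to these two papers are to their arXiv versions.

The original proof first determines when all top extended semi-modules are cyclic, using crystal bases and the Chen-Zhu conjecture.
It then treats the remaining families one at a time, by Deligne-Lusztig reduction, point counts and the non-emptiness criterion for $X_w(b)$.
The sequel \cite{Shimada2} extends the classification to all basic $b$, again case by case.
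Schremmer and Viehmann \cite{SV} proved positive Coxeter properties for cocharacters of depth less than $2$.
Their result overlaps with (iii)$\Rightarrow$(ii), since for $n\geq6$ the list consists of exactly these cocharacters, as noted in \cite[\S1]{Shimada2}.

We use none of these tools.
Besides standard facts on the Iwahori-Bruhat decomposition and Lang's theorem, we need only the descriptions of the two stratifications recalled in \S\ref{ADLV} and \S\ref{J-str}.
In particular, the classification of cyclic top extended semi-modules is not needed, and we do not reprove it.

The idea is as follows.
Each $\J$-stratum contains a point $\vp^\ld K$, and the Ekedahl-Oort stratum of this point is indexed by a conjugate $w$ of $b$.
Such a $w$ is described by a cyclic word of $n$ integers.
By a general lemma on double cosets, the $\J$-stratum can leave this Ekedahl-Oort stratum only if a certain reflection cuts the word into two.
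For $\mu$ in the list, a short estimate on sums of letters excludes such a reflection.
For every other $\mu$ we reverse the process.
We write down two words that a reflection joins into one, and an identity between $2\times2$ matrices shows that they index a non-empty Ekedahl-Oort stratum.
This one stratum violates both (i) and (ii).

Several ingredients are adapted from earlier work.
The sorting of words in Lemma \ref{sorting} is that of Gessel and Reutenauer \cite{GR}, and the use of cyclic words for Ekedahl-Oort types goes back to Kraft \cite{Kraft}.
Cutting an affine $n$-cycle at a crossing is a device of Galashin and Lam \cite{GL}.
Lemma \ref{fold} isolates the first fold in the gallery method of \cite{GHKR}.
The iteration in Proposition \ref{refinement} is modeled on the algorithm of B\'edard and Lusztig \cite{Lusztig}, with a comparison of double cosets as in \cite[Lemma 5.4]{HNY}.
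The bound used in Lemma \ref{no cut} is the depth condition of \cite{SV}.
Proposition \ref{affine} follows the method of de Jong and Oort \cite{JO} and Viehmann \cite{Viehmann}.

Section \ref{preliminaries} fixes notation and proves the lemma on double cosets, and \S\ref{words} contains the combinatorics.
In \S\ref{semi-module} we treat the cocharacters in the list, and in \S\ref{EO} all the others.
The main theorem is deduced in \S\ref{comparison}.

\section{Preliminaries}
\label{preliminaries}
The case $n=1$ is trivial, so we assume $n\geq2$.

\subsection{Notation}
Extend the standard basis $e_0,\ldots,e_{n-1}$ of $L^n$ by $e_{i+n}=\vp e_i$, and put $h(i)=\lfloor i/n\rfloor$.
We identify $\tW$ with the group of bijections $w$ of $\Z$ satisfying $w(i+n)=w(i)+n$, embedded in $G(F)$ by $we_i=e_{w(i)}$.
The finite Weyl group $W_0$ consists of the elements preserving $h$, and $p(w)\in W_0$ is the permutation that $w$ induces on the residues $\Z/n=\{0,\ldots,n-1\}$.
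We have $\tau(i)=i+1$, so $b(i)=i+m$.
The set $\SW$ of shortest representatives for $W_0\backslash\tW$ consists of those $w$ for which $w^{-1}$ is increasing on each fiber of $h$.

The {\it label} of $i$ is
$$\theta_w(i)=h(wi)-h(i).$$
It depends only on the residue of $i$, and $w=p(w)\vp^{\theta_w}$.
Let $\mu_w$ be the decreasing rearrangement of the $n$ labels, so that $KwK=K\vp^{\mu_w}K$.
If $w\le w'$ in the Bruhat order, then $\mu_w\pc\mu_{w'}$.

Let $T$ be the diagonal torus.
The Iwahori subgroup $I$ is the stabilizer of the lattices $\Lambda_a=\sum_{i\geq a}\cO e_i$, and it is normalized by $b$.
Pairs $(a,c)$ of integers are considered modulo $\Z(n,n)$, and we put
$$N(u)=\{(a,c)\mid a<c,\ u^{-1}a>u^{-1}c\}\qquad(u\in\tW).$$
This set has $\ell(u)$ elements.
For $a\not\equiv c \pmod n$, let $s_{a,c}\in\tW$ be the reflection exchanging $a$ and $c$.
For $t\in\cO$, and for $a<c$ or $a\not\equiv c$, let $U_{a,c}(t)\in G(L)$ send $e_a$ to $e_a+te_c$ and fix $e_i$ for $i\not\equiv a$.
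Then $wU_{a,c}(t)w^{-1}=U_{wa,wc}(t)$, and $U_{a,c}(t)\in I$ if $a<c$.
Multiplying $2\times2$ matrices gives
\begin{equation}
\label{SL2}
U_{a,c}(t)\in U_{c,a}(t^{-1})\,s_{a,c}\,T(\cO)\,U_{c,a}(t^{-1})\qquad(a\not\equiv c,\ t\in\cO^\times).
\end{equation}

\subsection{Affine Deligne-Lusztig Varieties}
\label{ADLV}
Put $X_w(b)=\{gI\mid g^{-1}b\sigma(g)\in IwI\}$, and let $X_w(b)^0$ be the part where $\det g\in\cO^\times$.
Let $\pi\colon G(L)/I\to\Gr$ be the projection.
Let $\SAdm(\mu)$ be the set of $w\in\SW$ with $w\le\vp^{z\mu}$ for some $z\in W_0$.
The Ekedahl-Oort stratification is given by
\begin{equation}
\label{EO decomposition}
\Gr=\bigsqcup_{w\in\SW}\pi(X_w(b)),\qquad X_{\pc\mu}(b)=\bigsqcup_{w\in\SAdm(\mu)}\pi(X_w(b));
\end{equation}
see \cite[Theorem 3.2.1]{GH} and \cite[Theorem 1.1]{Viehmann2}.
Hence the non-empty strata of $X_{\pc\mu}(b)$ are indexed by
$$\SAdm(\mu)_0=\{w\in\SW\mid \mu_w\pc\mu,\ X_w(b)\neq\emptyset\}.$$

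The map $\Psi(g)=b\sigma(g)b^{-1}$ is a Frobenius map of the connected pro-algebraic group $I$.
So Lang's theorem gives
\begin{equation}
\label{Lang}
bI=Ib=\{g^{-1}b\sigma(g)\mid g\in I\}.
\end{equation}

\subsection{The $\J$-stratification}
\label{J-str}
Let $\J$ be the $\sigma$-centralizer of $b$.
Two points of $\Gr$ belong to the same $\J$-stratum if they have the same relative position to $jK$ for each $j\in\J$.
For our $b$, these strata are the $I$-orbits \cite[Remark 3.1 and Proposition 3.4]{CV}.
Thus the $\J$-strata of $X_{\pc\mu}(b)$, also called semi-module strata, are the sets
$$X_{\pc\mu}^\ld(b)=X_{\pc\mu}(b)\cap I\vp^\ld K/K\qquad(\ld\in\Z^n).$$

\subsection{Length Positive Elements}
\label{LP}
For distinct residues $i,j$ put
$$\ell_w(i,j)=\theta_w(i)-\theta_w(j)+[i<j]-[p(w)i<p(w)j],$$
where a bracket is $1$ if the inequality in it holds and $0$ otherwise.
Note that $\ell_w(j,i)=-\ell_w(i,j)$.
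Schremmer's set of length positive elements \cite{Schremmer} is
$$\LP(w)=\{v\in W_0\mid \ell_w(vk,vl)\geq0\text{ for all }0\le k<l<n\}.$$
We say that $i$ {\it overtakes} $j$ if $\ell_w(i,j)>0$.
Equivalently, the largest integer $\tilde\imath<j$ congruent to $i$ satisfies $w\tilde\imath>wj$.
Thus $v\in\LP(w)$ if and only if no term of the sequence $v(0),\ldots,v(n-1)$ overtakes an earlier term.

The assertions of Theorem \ref{main thm} do not change if we add $\omega_n$ to $\mu$.
They are also preserved by the automorphism $g\mapsto w_{\max}{}^tg^{-1}w_{\max}$, where $w_{\max}$ is the longest element of $W_0$.
Indeed, this automorphism commutes with $\sigma$, preserves $I$ and $K$, and replaces $(\mu,b)$ by $(-w_{\max}\mu,b^{-1})$.
On $\tW$ it is conjugation by $i\mapsto n-1-i$, which is compatible with $\LP$ and preserves Coxeter elements.
It exchanges $\omega_k$ and $\omega_{n-k}$ modulo $\Z\omega_n$.
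We therefore assume from now on that
\begin{equation}
\label{normalization}
0<m\le n/2.
\end{equation}

\subsection{A Lemma on Double Cosets}
\begin{lemm}
\label{fold}
Let $u,v,w\in\tW$ and $g\in I$ satisfy $u^{-1}gv\in IwI$.
Then $u^{-1}v\le w$, and one of the following holds.
\begin{enumerate}[(a)]
\item $g\in(I\cap uIu^{-1})\cdot vIv^{-1}$.
\item $u^{-1}s_\beta v\le w$ for some $\beta\in N(u)\cap N(v)$.
\end{enumerate}
\end{lemm}
\begin{proof}
In case (a) we have $u^{-1}v=w$.
In case (b), with $\beta=(a,c)$, the element $u^{-1}v$ preserves the order of $v^{-1}c<v^{-1}a$, so $u^{-1}v<u^{-1}s_\beta v$.
Hence the first assertion follows from the second.

We use induction on $\ell(v)$.
If $\ell(v)=0$, then (a) holds.
Otherwise choose $\alpha=(a,a+1)\in N(v)$ and put $s=s_\alpha$, so that $sv<v$.
Write $g=U_\alpha(t)g'$ with $g'\in I\cap sIs$ and $t\in\cO^\times\cup\{0\}$.

Suppose that $t\neq0$ and $\alpha\in N(u)$.
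Then $U_{a+1,a}(t^{-1})\in uIu^{-1}\cap sIs$, so \eqref{SL2} gives $u^{-1}gv\in Iu^{-1}Isv$.
By induction $u^{-1}sv\le w$, which is (b).

In the remaining cases $U_\alpha(t)\in I\cap uIu^{-1}$, so we may assume $g=g'$.
Apply the induction hypothesis to $(su)^{-1}(sgs)(sv)$.
If it gives (b) with a pair $\beta$, then $\beta\neq\alpha$ because $\alpha\notin N(sv)$, and (b) holds for $u,v$ with the pair $s\beta$.
If it gives (a), then $g\in k\cdot vIv^{-1}$ with $k\in sIs\cap uIu^{-1}$, and it remains to arrange that $k\in I$.
If $\alpha\notin N(u)$, this is automatic, since $sIs\subset I\cup IsI$ and $IsIuI=IsuI$.
If $\alpha\in N(u)$, we move $k$ into $I$ by multiplying it on the right by an element of $U_{a+1,a}(\cO)$, a subgroup of $uIu^{-1}\cap vIv^{-1}$.
\end{proof}

\section{Cyclic Words}
\label{words}
\subsection{The Words of an Affine Permutation}
Reading the labels $\theta_w(i),\theta_w(wi),\ldots$ once around a cycle of $p(w)$, we obtain a cyclic word of integers.
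Every collection of cyclic words of total length $n$ arises in this way from some $w\in\tW$.
The {\it past} of $i$ is the periodic sequence
$$\past(i)=(\theta_w(w^{-1}i),\theta_w(w^{-2}i),\ldots).$$
We compare pasts lexicographically.
The $n$ pasts are distinct if no word of $w$ is a proper power and different cycles have different mean labels.
Since $\gcd(m,n)=1$, this applies when $w$ has a single word, of sum $m$.

\begin{lemm}
\label{sorting}
Suppose that the $n$ pasts of $w$ are distinct.
\begin{enumerate}[(1)]
\item Some $W_0$-conjugate of $w$ lies in $\SW$. It has the same words as $w$.
\item If $w\in\SW$, then $i$ overtakes $j$ if and only if either $\theta_w(i)\geq\theta_w(j)+2$, or $\theta_w(i)=\theta_w(j)+1$ and $\past(i)>\past(j)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Conjugation by $W_0$ only renames the residues, so we may assume $\past(0)>\cdots>\past(n-1)$.
Let $0\le i<j<n$.
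The first term of $\past(i)$ is $-h(w^{-1}i)$.
So either $h(w^{-1}i)<h(w^{-1}j)$, or these are equal and $\past(w^{-1}i)>\past(w^{-1}j)$.
In both cases $w^{-1}i<w^{-1}j$.

(2) Let $0\le i<j<n$.
As $w\in\SW$, we have $w^{-k}i<w^{-k}j$ up to and including the first $k\geq1$ with $h(w^{-k}i)\neq h(w^{-k}j)$.
Hence $\past(i)>\past(j)$.
For arbitrary $i\neq j$ it follows that
$$\ell_w(i,j)=\theta_w(i)-\theta_w(j)+[\past(i)>\past(j)]-[(\theta_w(i),\past(i))>(\theta_w(j),\past(j))],$$
and the assertion can be read off from this formula.
\end{proof}

\begin{lemm}
\label{cycle}
Let $w\in\tW$ have label sum $m$.
Then $p(w)$ is an $n$-cycle if and only if $w=x^{-1}bx$ for some $x\in\tW$.
Such an $x$ is unique up to left multiplication by a power of $\tau$.
\end{lemm}
\begin{proof}
The permutation $p(b)$ is an $n$-cycle.
Conversely, if $p(w)$ is an $n$-cycle, then $w^n(0)=mn$, and we can define $x$ by $x(w^k(0)+ln)=km+ln$.
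An element of $\tW$ commuting with $b$ commutes with $\tau^m$ and $\tau^n$, hence with $\tau$, and so is a power of $\tau$.
\end{proof}

By Lemma \ref{sorting} (1), for each $\ld\in\Z^n$ we can choose $x_\ld\in\vp^\ld W_0$ such that $w_\ld=x_\ld^{-1}bx_\ld$ lies in $\SW$.
Since $\sigma(x_\ld)=x_\ld$, we have
\begin{equation}
\label{base point}
\vp^\ld K\in\pi(X_{w_\ld}(b)).
\end{equation}

\subsection{Good Cocharacters}
Let $\mu^+$ denote the sum of the positive entries of $\mu$.
\begin{defi}
\label{good}
A dominant cocharacter $\mu$ satisfying \eqref{normalization} is {\it good} in the following cases.
\begin{itemize}
\item $\mu^+\le2$.
\item $\mu=\omega_3$ and $n\in\{7,8\}$.
\item $(n,m)\in\{(4,1),(5,2)\}$ and $\max\mu\le1$.
\item $n=3$, and $\max\mu\le2$ or $\min\mu\geq-1$.
\item $n=2$.
\end{itemize}
\end{defi}
The numbers $\mu^+$, $\max\mu$ and $-\min\mu$ are weakly increasing for $\pc$.
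So every dominant cocharacter below a good one is good.
Written out, with exponents denoting repetition, the good cocharacters are
\begin{gather}
(1,0^{n-1}),\quad(2,0^{n-1}),\quad(2,0^{n-2},-1),\label{first}\\
(1^2,0^{n-2}),\quad(1^2,0^{n-3},-1),\quad(1^3,0,-1),\quad(1^3,0^4),\quad(1^3,0^5),\label{second}\\
(1^3,-2),\quad(1^4,-2),\quad(3,-1,-1),\quad(2,1,-2),\quad(2,2,-3),\quad(k+1,-k)\ \ (k\geq2).\label{third}
\end{gather}
Modulo $\Z\omega_n$, the first line is $\omega_1$, $2\omega_1$, $2\omega_1+\omega_{n-1}$.
The second is $\omega_2$, $\omega_2+\omega_{n-1}$, $\omega_3+\omega_4$, $\omega_3$, $\omega_3$.
The third is $3\omega_3$, $3\omega_4$, $4\omega_1$, $\omega_1+3\omega_2$, $5\omega_2$, $(2k+1)\omega_1$.
Thus, under \eqref{normalization}, condition (iii) of Theorem \ref{main thm} says exactly that $\mu$ is good.

An {\it arc} of a cycle is a set of consecutive elements. The empty set and the whole cycle count as arcs.

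\begin{lemm}
\label{no cut}
Let $(\theta_k)_{k\in\Z/n}$ be any rearrangement of a good cocharacter.
For $C\subset\Z/n$ put $E(C)=\sum_{k\in C}(\theta_k-m/n)$.
\begin{enumerate}[(1)]
\item If $E(C)<0$, $i\in C$ and $j\notin C$, then $\theta_i\le\theta_j+1$.
\item Let $l,r$ be integers with $0<l<n$ and $r<lm/n$, and put $d_k=\theta_k+\cdots+\theta_{k+l-1}-r$.
Then $\{k\in\Z/n\mid d_k<0\}$ is an arc.
\end{enumerate}
\end{lemm}
\begin{proof}
Passing to the complement changes the sign of $E$.
Put $C_k=\{k,\ldots,k+l-1\}$ and $\epsilon=lm/n-r>0$, so that $E(C_k)=d_k-\epsilon$.

Consider first \eqref{first} and \eqref{second}.
Here $|E(C)|<2$ for all $C$.
This is clear if the positive entries have sum at most $2$, and in the other three cases the maximum of $E$ is $9/5$, $12/7$ or $15/8$.
If (1) failed, replacing $i$ by $j$ in $C$ would give a set with $E<-2$.
If (2) failed, there would be integers $k<k'<k''\le k+n/2$ with $d_k,d_{k''}<0\le d_{k'}$.
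We again find a set with $E<-2$.
\begin{itemize}
\item If $l\le k''-k$, then $C_k$ and $C_{k''}$ are disjoint. Take their union.
\item If $n-l\le k''-k$, then they cover $\Z/n$. Take their intersection.
\item Otherwise $C_k\cap C_{k''}\subset C_{k'}\subset C_k\cup C_{k''}$.
So $1_{C_k}+1_{C_{k''}}-1_{C_{k'}}$ is the indicator function of a set, and this set has $E=d_k+d_{k''}-d_{k'}-\epsilon<-2$.
\end{itemize}

Now consider \eqref{third}.
If $\theta_i\geq\theta_j+2$, then $\theta_j$ is the only entry below $m/n$ or $\theta_i$ is the only entry above $m/n$.
In either case $i\in C$ and $j\notin C$ force $E(C)>0$, which proves (1).
Assertion (2) is trivial for $n\le3$.
For $(1^{n-1},-2)$ it holds because $d_k$ depends only on whether $C_k$ contains the position of $-2$.
\end{proof}

\begin{lemm}
\label{Coxeter}
Let $w\in\SW$ be such that $p(w)$ is an $n$-cycle and $\mu_w$ is good.
Then $v^{-1}p(w)v$ is a Coxeter element for some $v\in\LP(w)$.
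\end{lemm}
\begin{proof}
An $n$-cycle $c$ for which every set $\{0,\ldots,k\}$ is an arc is a Coxeter element.
Indeed, $n-2$ and $n-1$ are then neighbors in $c$.
So $c$ is the product, in one of the two orders, of $s_{n-2,n-1}$ and the cycle obtained by deleting $n-1$, and induction applies.

It therefore suffices to find a function $f$ on the residues such that every set $\{f\geq t\}$ is an arc of $p(w)$, and $f(i)>f(j)$ whenever $i$ overtakes $j$.
Refining these arcs to a maximal chain of arcs $\{v(0),\ldots,v(k)\}$ then gives the required $v$.

In \eqref{first} and \eqref{third}, the entries other than the first and the last are all equal.
So $f=\theta_w$ works, by Lemma \ref{sorting} (2).

In \eqref{second}, the labels lie in $\{0,\pm1\}$, with two or three $1$'s and at most one $-1$.
Let $C$ be a shortest arc containing every $1$ and no $-1$.
If there is no $-1$, its complement is a longest run of zeros.
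Let $j\in C$ have label $0$ and lie in a maximal run of $e$ zeros.
Then $\past(j)$ begins with $0^t,1$ for some $t<e$.
The $1$ following this run has a past beginning with $0^e$.
The first $1$ of $C$ has a past that begins with $0^e$ or has $-1$ as its first non-zero term.
These are two different $1$'s, and both have smaller past than $j$.
As there are at most three $1$'s, Lemma \ref{sorting} (2) shows that only the $1$ with the greatest past, say at $i_0$, can overtake $j$.
So we may take $f(i_0)=2$, $f=1$ on $C\setminus\{i_0\}$ and $f=\theta_w$ outside $C$.
\end{proof}

\section{The Semi-Module Stratification}
\label{semi-module}
In this section $\mu$ is good and $X_{\pc\mu}^\ld(b)\neq\emptyset$.
We write $x=x_\ld$ and $w=w_\ld$, and we put
$$N=\{(a,c)\mid a<c,\ h(x^{-1}a)>h(x^{-1}c)\}.$$
Thus $N=N(u)$, where $u$ is the shortest element of $xW_0$.

\subsection{The Refinement Property}
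\begin{lemm}
\label{step}
We have $\mu_w\pc\mu$.
For every $g\in Ix$ with $gK\in X_{\pc\mu}(b)$, there exists $g'\in Ix\cap gK$ such that $g'^{-1}b\sigma(g)\in wI$.
\end{lemm}
\begin{proof}
We have $g^{-1}b\sigma(g)=x^{-1}\gamma bx$ with $\gamma\in I$.
Apply Lemma \ref{fold} to $u^{-1}\gamma\,(bx)$.
Its first assertion gives $\mu_w\pc\mu$.
In case (a), write $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in I\cap uIu^{-1}\subset xKx^{-1}$ and $\gamma_2\in(bx)I(bx)^{-1}$.
Then $g'=gx^{-1}\gamma_1x$ has the required properties.

It remains to exclude case (b).
Suppose that it holds with $\beta=(a,c)\in N\cap N(bx)$, and put $i=(bx)^{-1}c$ and $j=(bx)^{-1}a$.
Then $i<j$ and $h(wi)<h(wj)$.
The element $w'=ws_{i,j}=x^{-1}s_\beta bx$ satisfies $\mu_{w'}\pc\mu$.
In particular both $\mu_w$ and $\mu_{w'}$ are good.

Write $i=w^l(j)-rn$ with $0<l<n$ and $r\in\Z$.
Applying $x$ gives $lm-rn=c-a>0$.
Put $\theta_k=\theta_w(w^kj)$ and
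$$d_k=h(w^ki)-h(w^kj)=\theta_k+\cdots+\theta_{k+l-1}-r.$$
Then $d_0\le0$, $d_1<0$ and $\sum_{k\in\Z/n}d_k=lm-rn>0$.

Suppose that $d_0<0$.
We have $w'^k(i)=w^k(j)$ for $1\le k\le l$.
So the cycle of $p(w')$ through $i$ has length $l$, has label sum $r<lm/n$, and does not contain $j$.
But $\theta_{w'}(i)-\theta_{w'}(j)=-d_0-d_1\geq2$, contrary to Lemma \ref{no cut} (1).

Suppose that $d_0=0$.
Since $i<j$ and $w^{-1}$ is increasing on the fibers of $h$, the first non-zero term of $d_0,d_{-1},d_{-2},\ldots$ is negative.
So the cyclic sequence $(d_k)$ contains a run of zeros with a negative term at each end.
It also contains a positive term.
This contradicts Lemma \ref{no cut} (2).
\end{proof}

\begin{prop}
\label{refinement}
We have $X_{\pc\mu}^\ld(b)\subset\pi(X_w(b))$.
\end{prop}
\begin{proof}
Let $g_0K\in X_{\pc\mu}^\ld(b)$ with $g_0\in Ix$.
Iterating Lemma \ref{step}, we obtain $g_k\in Ix\cap g_0K$ with $g_{k+1}^{-1}b\sigma(g_k)\in wI$ for all $k\geq0$.
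Define $z_k\in W_0$ by $g_k^{-1}g_{k+1}\in Iz_kI$.
Since $w\in\SW$,
$$g_k^{-1}b\sigma(g_k)\in Iz_kIwI=Iz_kwI.$$
So it suffices to show that $z_k=1$ for some $k$.

We also have
$$g_{k+1}^{-1}b\sigma(g_{k+1})=g_{k+1}^{-1}b\sigma(g_k)\cdot\sigma(g_k^{-1}g_{k+1})\in wIz_kI.$$
Hence $z_{k+1}w=wz$ for some $z\le z_k$.
As $\ell(z_{k+1}w)=\ell(z_{k+1})+\ell(w)$, this gives $\ell(z_{k+1})\le\ell(z)\le\ell(z_k)$.
Choose $k$ from which on these lengths are constant.
Then $z_{k+l}w^l=w^lz_k$ for all $l\geq0$, so $h(w^lz_ki)=h(w^li)$ for all $i$ and all $l\geq0$.
Thus the word of $w$ reads the same from $z_ki$ as from $i$.
It is not a proper power, so $z_k=1$.
\end{proof}

\subsection{The Structure of the Strata}
The next result is not needed for the equivalence in Theorem \ref{main thm}.
\begin{prop}
\label{affine}
After perfection, $X_{\pc\mu}^\ld(b)$ is isomorphic to the affine space of dimension $|N\setminus bN|$.
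\end{prop}
\begin{proof}
We work with perfect schemes.
For $\delta\geq1$, let $I_\delta$ be the group of $g\in I$ with $(g-1)\Lambda_a\subset\Lambda_{a+\delta}$ for all $a$.
Then $I=I_1T(\cO)$.
Put $H=I_1\cap xKx^{-1}$ and $H'=bHb^{-1}$.
For $g\in I_1$ we claim that
\begin{equation}
\label{equation}
gxK\in X_{\pc\mu}(b)\iff g^{-1}\Psi(g)\in HH'.
\end{equation}
The right side implies $(gx)^{-1}b\sigma(gx)\in KwK$, and $\mu_w\pc\mu$.
Conversely, apply Lemma \ref{step} to $gx$.
After multiplying it on the right by an element of $T(\cO)$, we may write the resulting element as $g_1x$ with $g_1\in I_1$.
Then $g^{-1}g_1\in H$ and $g_1^{-1}\Psi(g)\in H'$, which proves the claim.

Call $c-a$ the {\it width} of a pair $(a,c)$, and write $[t]$ for the Teichm\"uller lift of $t$.
The group $I_\delta/I_{\delta+1}$ is central in $I_1/I_{\delta+1}$.
It is the product of the $n$ additive groups $t\mapsto U_\beta([t])$, where $\beta$ has width $\delta$.
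Choose $D$ with $I_D\subset H\cap H'$ and compute modulo $I_D$.
By induction on the width, every element of $I_1$ is uniquely a product $\prod_\beta U_\beta([t_\beta])$ over the pairs of widths $1,\ldots,D-1$, taken in any prescribed order.
Since the lattice $x\cO^n$ is spanned by some of the $e_a$, the same induction shows that $H$ consists of the products over $\beta\notin N$, and $H'$ of those over $\beta\notin bN$.

It follows that the elements $g=\prod_{\beta\in N}U_\beta([t_\beta])$ parametrize $I_1/H=I\vp^\ld K/K$.
Now order the pairs so that those outside $N$ come first and those in $N\setminus bN$ come last.
In the resulting coordinates on $I_1$, the set $HH'$ is defined by the vanishing of the coordinates indexed by $N\cap bN$.
We have $\Psi(U_\beta([t]))=U_{b\beta}([t^q])$, so by centrality \eqref{equation} becomes
$$t_\beta=t_{b^{-1}\beta}^{\,q}+f_\beta\qquad(\beta\in N\cap bN),$$
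where $f_\beta$ is a regular function of the variables of smaller width.

The element $b$ permutes the $n$ pairs of width $\delta$ cyclically.
They do not all lie in $N$, because $h(x^{-1}(k\delta))\to\infty$ as $k\to\infty$.
So the equations can be solved successively, and they express the variables indexed by $N\cap bN$ as functions of the free variables indexed by $N\setminus bN$.
\end{proof}

\section{The Ekedahl-Oort Stratification}
\label{EO}
\subsection{Elements with Two Cycles}
\begin{lemm}
\label{two cycles}
Let $w\in\tW$ have label sum $m$ and exactly two words $P$ and $Q$, where the mean of $P$ exceeds $m/n$.
If a residue in the cycle of $Q$ overtakes a residue in the cycle of $P$, then $X_w(b)\neq\emptyset$.
\end{lemm}
\begin{proof}
There are integers $i<j$ with $wi>wj$ whose residues lie in the cycles of $Q$ and $P$ respectively.
Put $w'=ws_{i,j}$.
Then $p(w')$ is an $n$-cycle, so $w'=y^{-1}by$ for some $y\in\tW$ by Lemma \ref{cycle}.
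If $P$ has length $l$ and sum $r$, then $w'^l(i)=w^l(j)=j+rn$.
Applying $y$ gives $yi-yj=rn-lm>0$.
Therefore
$$w'U_{j,i}(1)=y^{-1}b\,U_{yj,yi}(1)\,y\in y^{-1}bIy,$$
and this element is $\sigma$-conjugate to $b$ by \eqref{Lang}.
On the other hand, \eqref{SL2} shows that it lies in $U_{wj,wi}(1)\,w\,T(\cO)\,U_{i,j}(1)\subset IwI$.
\end{proof}

\subsection{Cocharacters outside the List}
\begin{prop}
\label{not good}
If $\mu$ is not good, then $\SAdm(\mu)_0$ contains an element $w$ such that $p(w)$ is not an $n$-cycle.
\end{prop}
\begin{proof}
By \eqref{normalization}, Definition \ref{good} and $\gcd(m,n)=1$, the cocharacter $\mu$ falls under at least one row of the following table.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
m\text{ and }n&\text{condition on }\mu&P&Q\\ \hline
m\geq4,\text{ or }m=3,\ n\geq10&\text{none}&(1^{m-2},0,0)&(0^{n-m-2},1,1)\\
m=3,\ n=7,8&\max\mu\geq2&(1,0)&(0^{n-3},2)\\
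m=2,3,\ n\geq7&\mu^+\geq m+1&(1^m,-1)&(0^{n-m-2},1)\\
m=2,\ n=5&\mu^+\geq3,\ \max\mu\geq2&(1,0)&(-1,0,2)\\
m=1,\ n\geq5&\mu^+\geq3&(1,1,0^{n-5},-1)&(-1,1)\\
m=1,\ n=4&\mu^+\geq3,\ \max\mu\geq2&(2,-1)&(-1,1)\\
m=1,\ n=3&\max\mu\geq3,\ \min\mu\le-2&(3,-2)&(0)
\end{array}
$$
In every row, $P$ and $Q$ have total length $n$ and total sum $m$, and neither is a proper power.
The mean of $P$ exceeds $m/n$; in the first row this is the inequality $n(m-2)>m^2$.
By Lemma \ref{sorting} (1), some $w\in\SW$ has the words $P$ and $Q$.

By Lemma \ref{sorting} (2), the last letter of $Q$ overtakes the last letter of $P$.
Indeed, in the first row these letters are a $1$ preceded by $1$ and a $0$ preceded by $0$, and in the other rows the former exceeds the latter by $2$.
So $X_w(b)\neq\emptyset$ by Lemma \ref{two cycles}.

It remains to see that $\mu_w\pc\mu$.
In the last row this is immediate from the partial sums.
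For the other rows, recall that for dominant $\mu',\mu\in\Z^n$ with the same sum, $\mu'\pc\mu$ is equivalent to
$$\sum_k\max(\mu'(k)-t,0)\le\sum_k\max(\mu(k)-t,0)\qquad\text{for all }t\in\Z.$$
This inequality is automatic unless $\min\mu'<t<\max\mu'$.
For $\mu'=\mu_w$, that leaves at most $t=0$ and $t=1$.
When they occur, these two inequalities are the stated conditions on $\mu^+$ and on $\max\mu$ respectively.
\end{proof}

\section{Comparison of Two Stratifications}
\label{comparison}
\subsection{Proof of the Main Theorem}
\begin{theo}
\label{main theo}
Conditions (i), (ii) and (iii) of Theorem \ref{main thm} are equivalent to each other and to the following one.
\begin{enumerate}
\item[(iv)] For every $w\in\SAdm(\mu)_0$, the permutation $p(w)$ is an $n$-cycle.
\end{enumerate}
Suppose that they hold, and let $w\in\SAdm(\mu)$ be such that $p(w)$ is an $n$-cycle.
Then $\pi(X_w(b)^0)$ is a single non-empty stratum $X_{\pc\mu}^\ld(b)$.
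Moreover, every non-empty stratum $X_{\pc\mu}^\ld(b)$ is isomorphic to an affine space after perfection.
\end{theo}
\begin{proof}
As explained in \S\ref{LP}, we may assume \eqref{normalization}, so that (iii) means that $\mu$ is good.

Assume (i).
Then every non-empty Ekedahl-Oort stratum of $X_{\pc\mu}(b)$ contains a non-empty stratum $X_{\pc\mu}^\ld(b)$.
For $g\in Ix_\ld$ we have $g^{-1}b\sigma(g)\in x_\ld^{-1}Ibx_\ld$, so the first assertion of Lemma \ref{fold} gives $\mu_{w_\ld}\pc\mu$.
Hence $\vp^\ld K\in X_{\pc\mu}^\ld(b)$.
By \eqref{EO decomposition} and \eqref{base point}, the index of the Ekedahl-Oort stratum is $w_\ld$.
This proves (i)$\Rightarrow$(iv).

Coxeter elements are $n$-cycles, so (ii)$\Rightarrow$(iv).
Proposition \ref{not good} gives (iv)$\Rightarrow$(iii), and Proposition \ref{refinement} gives (iii)$\Rightarrow$(i).
Finally, (iii) and (iv) together imply (ii) by Lemma \ref{Coxeter}.

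Now assume these conditions and let $w$ be as in the statement.
By Proposition \ref{refinement}, $\pi(X_w(b))$ is the union of the strata $X_{\pc\mu}^\ld(b)$ with $w_\ld=w$.
By Lemma \ref{cycle}, the corresponding points $\vp^\ld K$ form one orbit under $\tau^{\Z}$, and exactly one of them has $\det\vp^\ld=1$.
The last assertion is Proposition \ref{affine}.
\end{proof}

\begin{rema}
In \cite[Theorem 7.2]{Shimada} the set $\pi(X_w(b)^0)$ is also identified with the stratum of a cyclic extended semi-module, with $\mu$ normalized by $\min\mu=0$.
This follows from Lemma \ref{step} as well.
The extended semi-module of a lattice $M$ consists of the set $A(M)$ of the lowest indices $a$ such that $e_a$ occurs in a given non-zero vector of $M$, together with the function
$$\varphi(a)=\max\{k\mid a+m\in A(b\sigma M\cap\vp^kM)\}\qquad(a\in A(M)).$$
Both depend only on the $I$-orbit of the pair $(M,b\sigma M)$.
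For $M=g\cO^n\in X_{\pc\mu}^\ld(b)$, the element $g'x^{-1}\in I$ of Lemma \ref{step} carries $(x\cO^n,bx\cO^n)$ to $(M,b\sigma M)$.
So $A=A(M)$ and $\varphi$ are constant on the stratum, and $\varphi(a)=\max\{k\mid a+m-kn\in A\}$, which is the definition of cyclicity.
Conversely, every lattice with these invariants lies in $I\vp^\ld K/K$, and it lies in $X_{\pc\mu_w}(b)$ by \cite[Lemma 4.2]{Viehmann}.
\end{rema}

\subsection{The Two Additional Cocharacters}
\begin{rema}
\label{correction}
Let $n=3$.
The proof of \cite[Theorem 7.2]{Shimada} asserts that every $\mu$ with $m\equiv2\pmod 3$ outside its list dominates a central translate of $2\omega_1+3\omega_2$.
This fails for $\mu=5\omega_1$, because $(4,2,-1)\not\pc(5,0,0)$.

One can see directly that (ii) for $3\omega_1+\omega_2$, which is in the original list, implies (ii) for $\mu=5\omega_1$.
Every dominant cocharacter strictly below $\mu$ is $\pc(4,1,0)=3\omega_1+\omega_2$.
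The elements $w\in\SW$ with $\mu_w=\mu$ are $\vp^\mu$, $\vp^\mu s_{0,1}$ and $\vp^\mu s_{0,1}s_{1,2}$.
The first two are integral matrices fixing $e_2$.
For such a $w$ and any $g\in IwI$, the operator $g\sigma$ therefore acts bijectively on the line spanned by $e_2$ in $\cO^3/\vp\cO^3$.
Since $b\sigma$ is topologically nilpotent, $X_w(b)=\emptyset$.
For the third element, $p(w)$ is a Coxeter element and $p(w)^{-1}\in\LP(w)$.
The case of $5\omega_2$ follows by duality.
\end{rema}

\end{document}
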